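# Decoupled mild solutions of path-dependent IPDEs and BSDEs with jumps: continuous drivers and a sharp uniqueness criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study semilinear path-dependent integro-PDEs and the associated BSDEs driven by càdlàg martingales. Barrasso and Russo solved these equations, in the *decoupled mild* sense, for Lipschitz drivers. We prove that a solution exists for every continuous driver of linear growth. No monotonicity in the nonlocal term is assumed, so comparison fails and there may be neither a minimal nor a maximal solution. The coefficients are only Borel, and the jumps may have infinite activity. The values of the solutions at a given point fill a compact interval, whose endpoints solve an auxiliary system. Uniqueness holds under an integral test involving the jump kernel and the modulus of continuity of the driver. This test is also necessary for Lévy processes with positive jumps.

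**MSC 2020.** 60H30; 60H10; 35R09; 60J76.

## 1 Introduction

This paper is about the terminal value problem
$$
AY+f(\cdot,\cdot,Y,\Gamma(Y,X))=0\ \text{ on }[0,T]\times\Omega,\qquad Y_T=\xi, \tag{1.1}
$$
where $\Omega$ is the space of càdlàg paths and $X$ is the canonical process. With $D,\nabla$ denoting Dupire's derivatives, and $Y^x_t$ the value of $Y_t$ after a jump of size $x$ at time $t$,
$$
AY=DY+\tfrac12\mathrm{Tr}(a\nabla^2Y)+b\cdot\nabla Y+\int(Y^x-Y-x\cdot\nabla Y)K(dx),
$$
$$
\Gamma(Y,X)=a\nabla Y+\int x\,(Y^x-Y)K(dx).
$$
Let $\mathbb P^{s,\eta}$ solve the martingale problem for $A$ from $(s,\eta)$, and set $P_s[\cdot](\eta)=\mathbb E^{s,\eta}[\cdot]$. Barrasso and Russo [3] call $Y$ a *decoupled mild solution* of (1.1) if, for some functional $Z$,
$$
\begin{cases}
Y_s=P_s[\xi]+\int_s^TP_s[f(r,\cdot,Y_r,Z_r)]\,dr,\\[2pt]
Y_sX_s=P_s[\xi X_T]-\int_s^TP_s[Z_r+Y_rb_r-X_rf(r,\cdot,Y_r,Z_r)]\,dr.
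\end{cases}\tag{1.2}
$$
Finding the pair $(Y,Z)$ is their *identification problem*. Its probabilistic counterpart under $\mathbb P^{s,\eta}$ is
$$
Y_t=\xi+\int_t^Tf\Big(r,\cdot,Y_r,\frac{d\langle M,M^X\rangle_r}{dr}\Big)dr-(M_T-M_t), \tag{1.3}
$$
where $M^X$ is the martingale part of $X$.

The main result of [3], Theorem 5.32, says that (1.2) has a unique solution and that it is represented by (1.3). Besides well-posedness of the martingale problem, it assumes coefficients that are continuous in the path, bounded jumps of bounded intensity, data of polynomial growth, and a driver that is Lipschitz in $(y,z)$.

Our Theorem 5.2 allows Borel coefficients, any kernel with bounded second moment, and square integrable data. Its main content concerns the driver.

1. If $f$ is merely **continuous with linear growth**, then (1.2) and (1.3) have a solution.
2. There are functionals $L\le U$ such that the values of the solutions at $(s,\eta)$ form exactly the interval $[L_s(\eta),U_s(\eta)]$.
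3. The solution is unique under an **Osgood-type test** that depends on $K$. The test cannot be weakened (Proposition 5.5).

To our knowledge the first statement is new even for a non-Markovian BSDE driven by one Poisson process.

For Brownian BSDEs, existence with a continuous driver is due to Lepeltier and San Martín [19]. Jia and Peng [16] described the set of solutions, and uniqueness for drivers uniformly continuous in $z$ was proved in [15, 8]. These results rest on the comparison theorem, which fails when there are jumps [2]. Yin and Mao [23] and Sow [21] obtain minimal solutions with jumps under conditions on the jump variable that restore comparison. Example 5.6 shows that minimal solutions need not exist in our setting.

Without comparison, the existence results that we know are of two kinds. Some treat continuous drivers in a Markovian model whose transition laws satisfy a domination condition; see [10], and [6, 12] for jumps and for infinite horizon. The others require a quantitative condition, typically Lipschitz continuity in the jump variable; see [9, 11] and the recent [13]. Several of these papers cover systems or more general nonlocal terms, which we do not consider.

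Our proof first solves a system for a pair $L\le U$, called a *tube*, in which the value after a jump may be chosen anywhere between $L$ and $U$. From any point of a tube, a pathwise equation then produces a true solution forward in time, up to the moment when the tube closes. This lets us pinch the tube at any prescribed time. Pinching at a dense set of times leaves a solution.

Tubes are a version of the coupled quasi-solutions used for ODEs [18]. We borrow the Lipschitz approximation and the $L^2$ limit argument from [19], penalization from [7], and the linearization of a modulus from [15]. A forward equation between two extremal solutions also appears in [16]. The new ingredients are the tube system for jumps, the forward construction inside it, the pinching scheme and the integral test.

Section 2 fixes notation, and Section 3 collects the linear theory. Section 4 relates (1.2) to (1.3) and studies tubes. Section 5 contains the main theorem and the examples. Some technical proofs are deferred to the Appendix.

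## 2 Vocabulary and notations

We fix $T>0$ and $\Omega=\mathbb D([0,T],\mathbb R^d)$, with raw filtration $(\mathcal F^o_t)$. The path stopped at $t$ is $\omega^t$. The path equal to $\omega$ before $t$ and to $\omega(t-)$ from $t$ on is $\omega^{t-}$. The jump measure of $X$ is $\mu$, and $\star$ denotes integration against a random measure.

A **functional** is a Borel map $Y$ on $[0,T]\times\Omega$ with $Y_t(\omega)=Y_t(\omega^t)$. It is an optional process, and it is predictable if it depends only on $(t,\omega^{t-})$. We put
$$
Y^x_t(\omega):=Y_t(\omega^{t-}+x\mathbf 1_{[t,T]}),\qquad x\in\mathbb R^d .
$$
The variables $(t,\omega)$ are usually omitted. An unqualified inequality between functionals holds at every point. Under a given probability, the filtration $(\mathcal F_t)$ is the usual augmentation of $(\mathcal F^o_t)$.

## 3 Fundamental tools

### 3.1 The canonical class

The following is assumed throughout.

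**Hypothesis 3.1.**

1. The drift $b$, the nonnegative symmetric matrix $a$ and the kernel $K(dx)$ on $\mathbb R^d\setminus\{0\}$ are predictable functionals, and $|b|+\mathrm{Tr}\,a+\int|x|^2K(dx)\le\kappa$ for some $\kappa\ge1$.
2. For each $(s,\eta)$ there is exactly one probability $\mathbb P^{s,\eta}$ such that $\mathbb P^{s,\eta}(\omega^s=\eta^s)=1$ and $\phi(X)-\int_s^\cdot A(\phi(X))_r\,dr$ is a martingale on $[s,T]$ for all $\phi\in C_b^2(\mathbb R^d)$.

As in [3], $\mathcal L^2_{uni}$ is the space of functionals that belong to $L^2([s,T]\times\Omega,dt\otimes\mathbb P^{s,\eta})$ for all $(s,\eta)$. A property holds **quasi surely** (q.s.) if it holds a.e. for each of these measures.

The next facts are classical. The Appendix recalls why they need no continuity of the coefficients.

**Proposition 3.2.**

1. The map $(s,\eta)\mapsto\mathbb P^{s,\eta}$ is Borel.
2. For a stopping time $\tau\in[s,T]$, the family $\mathbb P^{\tau(\omega),\omega}$ is a regular conditional law of $\mathbb P^{s,\eta}$ given $\mathcal F_\tau$. In particular $\mathcal F_s$ is trivial.
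3. Under $\mathbb P^{s,\eta}$, the process $X=X_s+\int_s^\cdot b\,dr+M^X$ is quasi-left-continuous, $\langle X^c\rangle=\int_s^\cdot a\,dr$, and $\mu$ has compensator $\nu=K(dx)dt$. Every square integrable martingale null at $s$ has the form $z\cdot X^c+j\star(\mu-\nu)$.

### 3.2 Regular processes and functionals

**Definition 3.3.** Let $\mathbb P=\mathbb P^{s,\eta}$. A process is **regular** on $[s,q]$ if, up to indistinguishability,
$$
Y=Y_s+\int_s^\cdot\mathcal AY_r\,dr+M^Y,
$$
where $\mathcal AY\in L^2(dt\otimes\mathbb P)$ is progressive and $M^Y=z^Y\cdot X^c+\delta Y\star(\mu-\nu)$ is a square integrable martingale. We set
$$
\Gamma Y:=\frac{d\langle M^Y,M^X\rangle}{dt}=az^Y+\int x\,\delta Y(x)K(dx),\qquad Y^x:=Y_-+\delta Y(x).
$$
The space $\mathcal D_q$ consists of the functionals on $[0,q]\times\Omega$ that are regular on $[s,q]$ under every $\mathbb P^{s,\eta}$ with $s\le q$.

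We write $\|\cdot\|$ for the norm of $L^2(dt\otimes\mathbb P)$ and $|\cdot|_K$ for that of $L^2(K)$. By the Cauchy–Schwarz inequality,
$$
|\Gamma Y|^2\le\kappa\big(z^Y\!\cdot az^Y+|\delta Y|_K^2\big)=\kappa\,\frac{d\langle M^Y\rangle}{dt}. \tag{3.1}
$$
Regular processes jump only when $X$ does, so they are quasi-left-continuous. If two of them satisfy $Y\le Y'$ on a predictable set, then $Y^x\le Y'^x$ holds $\nu\otimes\mathbb P$-a.e. on that set. Indeed $\mu$, and therefore $\nu$, does not charge the exceptional set.

Item 2 below adapts [1]. Item 3 has Markovian analogues in [11, 13].

**Lemma 3.4.**

1. Let $\zeta$ be $\mathcal F_q^o$-measurable and square integrable under every $\mathbb P^{s,\eta}$, and let $g\in\mathcal L^2_{uni}$. Then $Y_s:=P_s[\zeta+\int_s^qg_r\,dr]$ belongs to $\mathcal D_q$, with $Y_q=\zeta$ and $\mathcal AY=-g$.
2. For $Y\in\mathcal D_q$, the limits
$$
\lim_n nP_t[Y_{t+1/n}-Y_t],\qquad\lim_n nP_t\big[(Y_{t+1/n}-Y_t)(X_{t+1/n}-X_t)\big] \tag{3.2}
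$$
exist q.s. They are versions of $\mathcal AY$ and $\Gamma Y$ under all the $\mathbb P^{s,\eta}$ at once.
3. For $Y\in\mathcal D_q$, the two meanings of $Y^x$ agree $\nu\otimes\mathbb P^{s,\eta}$-a.e.

*Proof.* 1. By Proposition 3.2, $Y$ is a functional, and $Y_\tau=\mathbb E[\zeta+\int_\tau^qg\,dr\mid\mathcal F_\tau]$ for each stopping time $\tau\in[s,q]$. By optional section, $Y+\int_s^\cdot g\,dr$ is indistinguishable from a càdlàg square integrable martingale.

2. The first quotient equals $\mathbb E[n\int_t^{t+1/n}\mathcal AY\,dr\mid\mathcal F_t]$. The averages converge a.e. to $\mathcal AY_t$. They are dominated by the Hardy–Littlewood maximal function of $\mathcal AY$, which lies in $L^2(dt\otimes\mathbb P)$. Conditional dominated convergence and Fubini's theorem give the first limit.

The second quotient equals $\mathbb E[n\int_t^{t+1/n}\Gamma Y\,dr\mid\mathcal F_t]$ plus two drift terms. By Cauchy–Schwarz, for a.e. $t$ these are $O(n^{-1/2})$ and $O(\mathbb E[\langle M^Y\rangle_{t+1/n}-\langle M^Y\rangle_t\mid\mathcal F_t]^{1/2})$. Both tend to $0$.

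3. Both versions are predictable, and both equal $Y_t$ at $x=\Delta X_t\ne0$. $\square$

For $Y\in\mathcal D_q$ we now regard $\mathcal AY$ and $\Gamma Y$ as the functionals (3.2), set to $0$ where there is no finite limit. We also take $\delta Y=Y^x-Y$.

**Lemma 3.5.** Let the components of $\zeta$ be as in Lemma 3.4. Let $\mathfrak g:(\mathcal D_q)^m\to(\mathcal L^2_{uni})^m$ satisfy
$$
|\mathfrak g(Y)-\mathfrak g(Y')|\le C\big(|Y-Y'|+|\Gamma(Y-Y')|+|\delta(Y-Y')|_K\big)\quad\text{q.s.}
$$
Then some $Y\in(\mathcal D_q)^m$ satisfies $Y_q=\zeta$ and $\mathcal AY+\mathfrak g(Y)=0$ q.s.

*Proof.* Put $Y^0=0$ and $Y^{k+1}_s=P_s[\zeta+\int_s^q\mathfrak g(Y^k)\,dr]$. Fix $\mathbb P^{s,\eta}$. By Itô's formula and (3.1), the iteration is a contraction for $\mathbb E\int_s^qe^{\gamma t}(|Y|^2dt+d\langle M^Y\rangle)$ when $\gamma$ is large. By Doob's inequality, $Y^k$ then converges a.s. uniformly to a regular process, and $\mathfrak g(Y^k)$ converges in $L^2$. In particular $Y^k_s(\eta)$ converges for every $(s,\eta)$. The pointwise limit is the required functional. $\square$

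## 4 BSDEs and an auxiliary system

### 4.1 BSDEs and the identification problem

**Hypothesis 4.1.** The variable $\xi$ is Borel and square integrable under every $\mathbb P^{s,\eta}$. The driver $f(t,\omega,y,z)$ is Borel, depends on $\omega$ through $\omega^t$, and is continuous in $(y,z)$. For some $h\in\mathcal L^2_{uni}$,
$$
|f(y,z)|\le h+\kappa(|y|+|z|).
$$

This hypothesis is in force from now on. A driver with the same properties, for the same $h$ and $\kappa$, is called **admissible**.

**Definition 4.2** ([3]). A solution of $IP(f,\xi)$ is a pair $(Y,Z)$ with components in $\mathcal L^2_{uni}$ that satisfies (1.2) at every $(s,\eta)$. A solution of $BSDE^{s,\eta}(f,\xi)$ is a $\mathbb P^{s,\eta}$-regular process on $[s,T]$ that satisfies (1.3).

The next statement is essentially contained in the proof of [3, Theorem 4.19].

**Proposition 4.3.** The pair $(Y,Z)$ solves $IP(f,\xi)$ if and only if $Y\in\mathcal D_T$, $Y_T=\xi$ and
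$$
Z=\Gamma Y,\qquad\mathcal AY+f(Y,\Gamma Y)=0\qquad\text{q.s.}
$$

*Proof.* By Lemma 3.4, the first line of (1.2) means that $Y\in\mathcal D_T$, $Y_T=\xi$ and $\mathcal AY=-f(Y,Z)$. In that case, integrating $YX$ by parts gives the second line with $\Gamma Y$ in place of the isolated term $Z_r$. So the second line holds if and only if $P_s[\int_s^T(Z-\Gamma Y)dr]\equiv0$. By Lemma 3.4(1), this means $Z=\Gamma Y$ q.s. $\square$

### 4.2 Hamiltonians and tubes

**Notation 4.4.** Let $w=w(t,\omega,x)\ge0$ be Borel and non-anticipating. Put
$$
\Psi_w(n)=\int(n|x|-1)^+w\,dK,\qquad c(\varphi)=\int\varphi\,dK,\qquad p(\varphi)=\int x\varphi\,dK .
$$
Call $w$ *finite* at $(t,\omega)$ if $\int(|x|\wedge|x|^2)w\,dK<\infty$. At such a point, for an admissible $g$, define
$$
H^+_w[g](y,z)=\sup_\varphi\big\{g(y,z-p(\varphi))-c(\varphi)\big\},\qquad
H^-_w[g](y,z)=\inf_\varphi\big\{g(y,z+p(\varphi))+c(\varphi)\big\},
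$$
over the Borel functions $0\le\varphi\le w$ with $c(\varphi)<\infty$. Elsewhere put $H^\pm_w[g]=g$. We omit $[g]$ when $g=f$, and we write the subscript $W$ when $w=W^x$.

Replacing $g$ by $-g(-\cdot,-\cdot)$ exchanges the roles of $H^+$ and $H^-$. We call this *symmetry*. For every $n>0$,
$$
n|p(\varphi)|\le c(\varphi)+\Psi_w(n). \tag{4.1}
$$
If $W\in\mathcal D_q$, then $|W^x|$ is finite q.s., and
$$
\Psi_{|W^x|}(n)\le\kappa n^2|W|+\sqrt\kappa\,n|\delta W|_K\in\mathcal L^2_{uni}. \tag{4.2}
$$

**Lemma 4.5.** Let $w$ be finite.

1. The extrema are attained. Every optimal $\varphi$ satisfies
$$
|H_w^\pm[g](y,z)|+c(\varphi)+|p(\varphi)|\le C_\kappa\big(h+|y|+|z|+\Psi_w(2\kappa)\big).
$$
If $y,z$ are functionals, so is $H^\pm_w[g](y,z)$. In that case one can choose an optimal $\varphi=\alpha w$, with $\alpha(t,\omega,x)\in[0,1]$ Borel and non-anticipating.
2. Let $w_k\downarrow w$ with $w_1$ finite, let $(y_k,z_k)\to(y,z)$, and let admissible drivers $g_k$ converge to $g$ locally uniformly. Then $H^\pm_{w_k}[g_k](y_k,z_k)\to H^\pm_w[g](y,z)$.
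3. Let $g$ be $n$-Lipschitz in $y$ and in $z$. Then so is $H^\pm_w[g]$, and $|H^\pm_w[g]-H^\pm_{w'}[g]|\le\Psi_{|w-w'|}(n)$ for finite $w'$. The extrema are unchanged if $\varphi$ is required to vanish outside $J_n:=\{|x|>1/n\}$.

*Proof.* We treat $H^+$.

1. If $\varphi$ does at least as well as $0$, then $c(\varphi)\le2h+2\kappa(|y|+|z|)+\kappa|p(\varphi)|$. Together with (4.1) for $n=2\kappa$, this gives the bounds. Attainment and measurability are proved in the Appendix.

2. A competitor for $w$ is also one for $w_k$, so $\liminf\ge H^+_w[g](y,z)$. Let $\varphi_k$ be optimal for $w_k$. By item 1, $c(\varphi_k)$ and $p(\varphi_k)$ are bounded. The function $\varphi_k\wedge w$ has a smaller cost $c$, and by (4.1),
$$
n|p(\varphi_k)-p(\varphi_k\wedge w)|\le c(\varphi_k)+\Psi_{w_k-w}(n).
$$
Letting $k\to\infty$ and then $n\to\infty$ shows that $p(\varphi_k)-p(\varphi_k\wedge w)\to0$. Hence $\limsup\le H^+_w[g](y,z)$.

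3. The Lipschitz bound is clear. Replacing $\varphi$ by $\varphi'\le\varphi$ lowers the objective by at most $\int(n|x|-1)(\varphi-\varphi')\,dK$. Take $\varphi'=\varphi\wedge w'$ for the second claim and $\varphi'=\varphi\mathbf 1_{J_n}$ for the third. $\square$

**Definition 4.6.** A **tube** on $[0,q]$ is a pair $L\le U$ in $\mathcal D_q$. Its width is $W=U-L$. The tube is **trapping** if, q.s.,
$$
\mathcal AU+H_W^+(U,\Gamma U)\le0\le\mathcal AL+H_W^-(L,\Gamma L). \tag{4.3}
$$
It is **exact** if both inequalities are equalities and $L_q=U_q$.

An exact tube on $[0,T]$ with terminal value $\xi$ and width $W\equiv0$ is the same thing as a decoupled mild solution.

**Lemma 4.7.** Let $(L^k,U^k)$ be a decreasing sequence of tubes on $[0,q]$ with $L_q^k=U_q^k=\zeta$. Let admissible drivers $g_k^\pm$ converge to $f$ locally uniformly in $(y,z)$. Suppose that
$$
\mathcal AU^k+H^+_{W^k}[g_k^+](U^k,\Gamma U^k)\quad\text{and}\quad\mathcal AL^k+H^-_{W^k}[g_k^-](L^k,\Gamma L^k)
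$$
tend to $0$ in every $L^2(dt\otimes\mathbb P^{s,\eta})$. Then the pointwise limit $(L,U)$ is an exact tube.

*Proof.* Fix $\mathbb P^{s,\eta}$ and write $M^k=M^{U^k}$. By dominated convergence, $\|U^k-U\|\to0$. Lemma 4.5(1) and (4.2) give $\|\mathcal AU^k\|\le C(1+\|\Gamma U^k\|)$. Itô's formula gives
$$
\mathbb E\langle M^k\rangle_q\le\mathbb E\zeta^2+2\|U^k\|\,\|\mathcal AU^k\|.
$$
With (3.1), this shows that $\|\mathcal AU^k\|$ is bounded. Therefore
$$
\mathbb E\langle M^k-M^l\rangle_q\le2\|U^k-U^l\|\,\|\mathcal AU^k-\mathcal AU^l\|\longrightarrow0 .
$$
So $M^k$ converges to a square integrable martingale $M$, and $\Gamma U^k\to Z:=d\langle M,M^X\rangle/dt$ in $L^2$.

By Lemma 4.5(2), $\mathcal AU^k\to-H_W^+(U,Z)$ in measure. The sequence is bounded in $L^2$, so it converges in $L^1$ and its limit lies in $L^2$. Thus $U^k$ converges uniformly in probability to $U_s(\eta)-\int_s^\cdot H^+_W(U,Z)dr+M$. Since $U^k\to U$ everywhere, this process is indistinguishable from $U$. The case of $L$ is symmetric. $\square$

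### 4.3 A comparison lemma

Fix $n>0$ and $J=J_n$. For a regular $Y$ and $v\in L^2(K|_J)$, define
$$
R_g[Y|v]:=\mathcal AY+\int_J(v-Y^x)\,dK+g\Big(Y,\ \Gamma Y+\int_Jx(v-Y^x)\,dK\Big).
$$
This is the residual of the equation when the values of $Y$ after large jumps are replaced by $v$. Taking $\varphi=|v-Y^x|\mathbf 1_J$ gives
$$
\begin{aligned}
\sup_{Y^x-w\le v\le Y^x}R_g[Y|v]&\le\mathcal AY+H^+_w[g](Y,\Gamma Y),\\
\inf_{Y^x\le v\le Y^x+w}R_g[Y|v]&\ge\mathcal AY+H^-_w[g](Y,\Gamma Y).
\end{aligned}\tag{4.4}
$$
If $g$ is $n$-Lipschitz and $w\in L^2(K|_J)$, Lemma 4.5 shows that both are equalities and that the extrema are attained.

**Lemma 4.8.** Fix $\mathbb P=\mathbb P^{s,\eta}$ and $[t_0,q]\subset[s,T]$. For $i\le m$, let $Y^i,\bar Y^i$ be regular, and let $g_i$ be $\ell$-Lipschitz in $y$ and $n$-Lipschitz in $z$. Put
$$
D^i=Y^i-\bar Y^i,\qquad N^2=\sum_i\big((D^i)^+\big)^2,\qquad(N^x)^2=\sum_i\big((D^{i,x})^+\big)^2 .
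$$
Assume $N_q=0$. Let $k\ge0$ and $0\le e\in L^2(dt\otimes\mathbb P)$. Assume that, for each $i$ and a.e. on $\{D^i>0\}$, there are $v,\bar v$ with $|v-\bar v|\le N^x$ $K$-a.e. on $J$ and
$$
R_{g_i}[Y^i|v]-R_{g_i}[\bar Y^i|\bar v]\ge kD^i-\ell N-e. \tag{4.5}
$$
Then the following hold on $[t_0,q]$.

1. If $e=0$, then $N=0$.
2. If $k\ge k_0$, where $k_0=k_0(n,\ell,m,\kappa)$, then $k\|N\|\le2\sqrt m\,\|e\|$.

*Proof.* We drop the index $i$ and write $z=z^D$, $\delta=\delta D$. The Itô–Meyer formula gives $\mathbb E(D_t^+)^2+\mathbb E\int_t^qQ\,dr=0$, where
$$
Q=2D^+\mathcal AD+\mathbf 1_{\{D>0\}}\,z\cdot az+\int\big[((D+\delta)^+)^2-(D^+)^2-2D^+\delta\big]dK .
$$
On $\{D\le0\}$ we have $Q\ge\int_J((D^x)^+)^2dK$.

On $\{D>0\}$, let $\xi_0=az+\int_{J^c}x\delta\,dK$, and choose $u\in\mathbb R^d$ with $|u|\le n$ and $u\cdot\xi_0=n|\xi_0|$. Put $\theta(x)=u\cdot x$ on $J^c$ and $\theta=-1$ on $J$. Then $\theta\ge-1$ and $|\theta|\le n|x|$.

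Let $\Delta$ be the left side of (4.5), and let $I=(\int_J(N^x)^2dK)^{1/2}$. Since $1+n|x|\le2n|x|$ on $J$, the Lipschitz bounds give
$$
\Delta\le\mathcal AD+u\cdot az+\int\theta\delta\,dK+(\ell+2\kappa n^2)D+2n\sqrt\kappa\,I .
$$
We combine this with two elementary inequalities:
$$
z\cdot az-2Du\cdot az\ge-\kappa n^2D^2,\qquad((D+\delta)^+)^2-D^2-2D(1+\theta)\delta\ge-\theta^2D^2 .
$$
The second follows by completing the square when $\delta\ge-D$, and from $\theta\ge-1$ when $\delta<-D$. On $J$ its left side equals $((D^x)^+)^2-\theta^2D^2$. Hence
$$
Q\ge2D\Delta+\int_J((D^x)^+)^2dK-CD^2-4n\sqrt\kappa\,DI .
$$
Now sum over $i$ and use (4.5). The integrals over $J$ add up to $I^2$, which absorbs the last terms by Young's inequality. We obtain
$$
\mathbb EN_t^2+(2k-k_0)\,\mathbb E\int_t^qN^2dr\le2\sqrt m\,\mathbb E\int_t^qNe\,dr .
$$
Gronwall's lemma gives item 1, and Cauchy–Schwarz gives item 2. $\square$

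For functionals, applying item 1 under every $\mathbb P^{s,\eta}$ gives $D^i\le0$ at every point.

**Corollary 4.9.** Let $V$ and $B\ge0$ be regular on $[t_0,q]$, with $|V_q|\le B_q$. Put $g(y,z)=h'+\ell|y|+n|z|$, where $0\le h'\in L^2$. If
$$
|\mathcal AV|\le g(V,\Gamma V),\qquad\mathcal AB+g(B,\Gamma B)+2\Psi_B(n)\le0,
$$
then $|V|\le B$ on $[t_0,q]$.

*Proof.* We have $R_g[\pm V|\pm V^x]\ge0$. By (4.1), $R_g[B|\bar v]\le0$ whenever $|\bar v|\le B^x$. Apply Lemma 4.8(1) to $V-B$ and $-V-B$, with $\bar v$ the projection of $\pm V^x$ on $[-B^x,B^x]$. $\square$

### 4.4 Shrinking a tube

**Proposition 4.10.** Let $(L,U)$ be a trapping tube on $[0,q]$, and let $\zeta$ be $\mathcal F^o_q$-measurable with $L_q\le\zeta\le U_q$. Then $(L,U)$ contains an exact tube $(L',U')$ with terminal value $\zeta$. Moreover, $L'\le V\le U'$ for every $V\in\mathcal D_q$ such that
$$
V_q=\zeta,\qquad L\le V\le U,\qquad\mathcal AV+f(V,\Gamma V)=0\ \text{ q.s.}
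$$

*Proof.* For integers $n\ge\kappa$, let
$$
f^n(y,z)=\sup_{y',z'}\{f(y',z')-n|y-y'|-n|z-z'|\},
$$
and let $f_n$ be the corresponding inf-convolution. These drivers are admissible and $n$-Lipschitz. Also $f_n\uparrow f$ and $f^n\downarrow f$ locally uniformly.

Choose a nondecreasing sequence $k_n\ge1\vee k_0(n,n,2,\kappa)$. By Lemmas 3.5 and 4.5(3) and by (4.2), there are $L^n,U^n\in\mathcal D_q$ with terminal value $\zeta$ such that, for $W^n=(U^n-L^n)^+$,
$$
\begin{aligned}
\mathcal AU^n+H^+_{W^n}[f^n](U^n,\Gamma U^n)&=k_n(U^n-U)^+,\\
\mathcal AL^n+H^-_{W^n}[f_n](L^n,\Gamma L^n)&=-k_n(L-L^n)^+ .
\end{aligned}
$$
Write $[Y,Y']^x$ for $[Y^x,Y'^x]$. By (4.4), with $J=J_n$ or $J=J_{n+1}$,
$$
\max_{v\in[L^n\wedge U^n,U^n]^x}R_{f^n}[U^n|v]=k_n(U^n-U)^+,\qquad
\min_{v\in[L^n,L^n\vee U^n]^x}R_{f_n}[L^n|v]=-k_n(L-L^n)^+. \tag{4.6}
$$
Since $(L,U)$ is trapping,
$$
R_f[U|v]\le0\le R_f[L|v]\qquad\text{for all }v\in[L,U]^x. \tag{4.7}
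$$

*Step 1: $L^n\le U^n$.* We apply Lemma 4.8(1) to $D^1=L^n-U^n$, $D^2=L-U^n$ and $D^3=L^n-U$.

- On $\{D^1>0\}$, take $g=f^n$, $v=L^{n,x}$ and $\bar v=(L^n\wedge U^n)^x$. By (4.6) and $f^n\ge f_n$, the left side of (4.5) is at least $-k_n(L-L^n)^+-k_n(U^n-U)^+$. Since $U^n<L^n$, this is at least $-k_n(D^2)^+-k_n(D^3)^+\ge-2k_nN$.
- On $\{D^2>0\}$, take $g=f^n$. Let $v,\bar v$ be closest points of $[L,U]^x$ and $[L^n\wedge U^n,U^n]^x$. Their distance is at most $N^x$. Here $U^n<L\le U$, so (4.6) and (4.7) give $R_{f^n}[L|v]\ge0\ge R_{f^n}[U^n|\bar v]$.
- The case of $D^3$ is symmetric to that of $D^2$.

Hence $N=0$.

*Step 2: the tubes $(L^n,U^n)$ decrease.* Take $J=J_{n+1}$, $D^1=U^{n+1}-U^n$ and $D^2=L^n-L^{n+1}$. On $\{D^1>0\}$, let $v$ be the maximizer for $U^{n+1}$ in (4.6), and let $\bar v$ be its projection on $[L^n,U^n]^x$. Then $|v-\bar v|\le N^x$ and
$$
R_{f^n}[U^{n+1}|v]\ge k_{n+1}(U^{n+1}-U)^+\ge k_n(U^n-U)^+\ge R_{f^n}[U^n|\bar v].
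$$
The case of $D^2$ is symmetric, and Lemma 4.8(1) applies.

*Step 3: the penalties vanish.* Put
$$
e_n=(H_W^+[f^n]-H_W^+)(U,\Gamma U)+(H_W^--H_W^-[f_n])(L,\Gamma L)\ge0 .
$$
By Lemma 4.5 and dominated convergence, $\|e_n\|\to0$ under every $\mathbb P^{s,\eta}$.

Take $J=J_n$, $D^1=U^n-U$ and $D^2=L-L^n$. On $\{D^1>0\}$, let $v$ be the maximizer for $U^n$, and let $\bar v$ be its projection on $[L,U]^x$. Then $|v-\bar v|\le N^x$ and $R_{f^n}[U^n|v]=k_nD^1$. By (4.3) and (4.4), $R_{f^n}[U|\bar v]\le e_n$. The case of $D^2$ is symmetric. Lemma 4.8(2) gives
$$
k_n\|N\|\le2\sqrt2\,\|e_n\|\longrightarrow0 .
$$

*Step 4: the limit.* By Lemma 4.7, $(L^n,U^n)$ decreases to an exact tube $(L',U')$. Step 3 gives $L\le L'\le U'\le U$ q.s. By right-continuity at $s$ under $\mathbb P^{s,\eta}$, this holds everywhere.

Finally, let $V$ be as in the statement, and take $D^1=V-U^n$, $D^2=L^n-V$. On $\{D^1>0\}$ we have $U^n<U$. So
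$$
R_{f^n}[V|V^x]\ge0\ge R_{f^n}[U^n|\bar v],
$$
where $\bar v$ is the projection of $V^x$ on $[L^n,U^n]^x$. By symmetry and Lemma 4.8(1), $L^n\le V\le U^n$ for all $n$. $\square$

The next result is the central step.

**Proposition 4.11.** Let $(L,U)$ be an exact tube on $[0,T]$. Let $q<T$, and let $\zeta$ be $\mathcal F_q^o$-measurable with $L_q\le\zeta\le U_q$. Then $(L,U)$ contains an exact tube $(L',U')$ on $[0,T]$ with $L'_q=U'_q=\zeta$.

*Proof.* On $[0,q]$ we take the tube of Proposition 4.10. It remains to construct $(L',U')$ on $[q,T]$.

*Step 1: optimal jumps.* By Lemma 4.5(1), choose $\varphi^\pm=\alpha^\pm W^x$ optimal for $H^+_W(U,\Gamma U)$ and $H_W^-(L,\Gamma L)$. Set $\alpha^\pm=0$ at $x=0$ and wherever $W^x$ is not finite. Replacing $\omega^t$ by $\omega^{t-}$ in $\alpha^\pm$ changes nothing q.s. and makes $\varphi^\pm$ predictable. Put
$$
c^\pm=c(\varphi^\pm),\qquad Z^+=\Gamma U-p(\varphi^+),\qquad Z^-=\Gamma L+p(\varphi^-).
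$$
These functionals belong to $\mathcal L^2_{uni}$, and exactness reads
$$
\mathcal AU=c^+-f(U,Z^+),\qquad\mathcal AL=-c^--f(L,Z^-). \tag{4.8}
$$
For $\lambda\in[0,1]$, define $Z(\lambda)=\lambda Z^++(1-\lambda)Z^-$ and
$$
\Theta(\lambda)=\lambda f(U,Z^+)+(1-\lambda)f(L,Z^-)-f(L+\lambda W,Z(\lambda)).
$$
The key point is that $\Theta(0)=\Theta(1)=0$. We extend $\Theta$ by $0$ outside $[0,1]$. Note that $\bar\Theta:=\sup_\lambda|\Theta(\lambda)|\in\mathcal L^2_{uni}$.

*Step 2: a pathwise equation.* Write $\alpha^\pm_r=\alpha^\pm(r,\omega,\Delta\omega_r)$. With division by $0$ giving $+\infty$, set
$$
S_t=\int_q^t\frac{\bar\Theta_r}{W_r}\,dr+\sum_{q<r\le t}(\alpha_r^++\alpha_r^-).
$$
Where $W_q>0$ and $S_t<\infty$, Lemma A.1 provides a $[0,1]$-valued functional $\lambda$ that solves
$$
\lambda_t=\frac{\zeta-L_q}{W_q}+\int_q^t\frac{\Theta_r(\lambda_r)}{W_r}\,dr+\sum_{q<r\le t}\big[(1-\lambda_{r-})\alpha_r^--\lambda_{r-}\alpha_r^+\big]. \tag{4.9}
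$$
Call $(t,\omega)$ *active* if
$$
S_t<\infty\quad\text{and}\quad\inf\{W_r:r\in\{q,t\}\cup(\mathbb Q\cap[q,t])\}>0 .
$$
Put $L'=U'=Y:=L+\lambda W$ at active points, and $(L',U')=(L,U)$ at the others. These are functionals, and $L\le L'\le U'\le U$. They equal $\zeta$ at time $q$. They equal $U_T$ at time $T$, because $W_T=0$.

*Step 3: the active set.* Fix $\mathbb P^{s,\eta}$ and let $\sigma=s\vee q$. If $(\sigma,\omega)$ is not active, then a.s. no later point is active. This is clear unless the only reason is $W_\sigma=0$, and that case follows from the right-continuity of $W$. On this event put $\tau_m=\sigma$.

On the event that $(\sigma,\omega)$ is active, put $\tau_m=\inf\{t\ge\sigma:W_t\le1/m\}\le T$. Let $\tau=\lim_m\tau_m$. On the active event, quasi-left-continuity gives $W_\tau=0$, so no point from $\tau$ on is active.

On $[\sigma,\tau_m[$ we have $W>1/m$, and $W_r=W_r^{\Delta X_r}$ at jump times. So the increase of $S$ on this interval is at most
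$$
m\int_\sigma^T\bar\Theta\,dr+m\,(\varphi^++\varphi^-)\star\mu_T .
$$
This is finite a.s., since $\mathbb E\int_s^T(c^++c^-)dr<\infty$. Thus the active times after $\sigma$ are a.s. exactly $[\sigma,\tau[$. On the active event we put $Y_\tau=U_\tau=L_\tau$.

*Step 4: dynamics.* On $[\sigma,\tau_m]$, the process $\lambda$ has finite variation. Integration by parts gives
$$
dY=\lambda_-\,dU+(1-\lambda_-)\,dL+W\,d\lambda .
$$
By (4.9),
$$
W\,d\lambda=\Theta(\lambda)\,dt+d(\psi\star\mu),\qquad\psi=(1-\lambda_-)\varphi^--\lambda_-\varphi^+ .
$$
From $\varphi^\pm\le W+\delta W$ we get $(\varphi^\pm)^2\le2W\varphi^\pm+|\delta W|^2$. Hence $\psi\in L^1\cap L^2(\nu\otimes\mathbb P)$. So
$$
M=\lambda_-\cdot M^U+(1-\lambda_-)\cdot M^L+\psi\star(\mu-\nu),
$$
with integrands restricted to $\bigcup_m]\sigma,\tau_m]$, is a square integrable martingale. By (4.8), the drift of $Y$ is
$$
\lambda(\mathcal AU-c^+)+(1-\lambda)(\mathcal AL+c^-)+\Theta(\lambda)=-f(Y,Z(\lambda)).
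$$
Moreover,
$$
\frac{d\langle M,M^X\rangle}{dt}=\lambda\big(\Gamma U-p(\varphi^+)\big)+(1-\lambda)\big(\Gamma L+p(\varphi^-)\big)=Z(\lambda).
$$
On the active event, $|Y_{\tau_m}-U_{\tau_m}|\le1/m$ and $U_{\tau_m}\to U_\tau$. So the decomposition of $Y$ extends to $[\sigma,\tau]$.

Consequently $L'$ and $U'$ are regular on $[s,T]$. On $]\sigma,\tau]$ they coincide and satisfy $\mathcal AU'+f(U',\Gamma U')=0$. There $W'=0$, hence $W'^x=0$ a.e. and $H^\pm_{W'}=f$. On $]\tau,T]$ we have $(L',U')=(L,U)$, hence $W'^x=W^x$ a.e. The equalities in (4.3) therefore hold on both intervals. $\square$

## 5 Decoupled mild solutions of path-dependent IPDEs

### 5.1 Existence, structure and uniqueness

A *modulus* is a continuous, concave, nondecreasing function on $\mathbb R_+$ that vanishes at $0$. Given a modulus $\rho$, define
$$
\varepsilon(n)=\sup_{u\ge0}(\rho(u)-nu),\qquad\Psi(n)=\sup_{t,\omega}\int(n|x|-1)^+dK,\qquad G(y)=\inf_{n>0}\big(\varepsilon(n)+y\Psi(n)\big).
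$$

**Hypothesis 5.1** (used only for uniqueness). There are moduli $\rho_0,\rho$ such that
$$
|f(y,z)-f(y',z')|\le\rho_0(|y-y'|)+\rho(|z-z'|),\qquad\int_{0+}\frac{dy}{\rho_0(y)+G(y)}=\infty .
$$

**Theorem 5.2.** Assume Hypotheses 3.1 and 4.1.

1. $IP(f,\xi)$ has a solution. In particular, (1.1) has a decoupled mild solution.
2. Let $(Y,Z)$ be any solution. Under every $\mathbb P^{s,\eta}$, the functional $Y$ is itself càdlàg and solves $BSDE^{s,\eta}(f,\xi)$, with jump integrand $Y^x-Y$. Moreover, q.s.,
$$
Z_t=\frac{d\langle M^Y,M^X\rangle_t}{dt}=\lim_n nP_t\big[(Y_{t+1/n}-Y_t)(X_{t+1/n}-X_t)\big].
$$
3. There is an exact tube $(L,U)$ that contains every decoupled mild solution. For each $s$ and each $\mathcal F_s^o$-measurable $\zeta$ with $L_s\le\zeta\le U_s$, some solution satisfies $Y_s=\zeta$. Hence the values of the solutions at $(s,\eta)$ form the interval $[L_s(\eta),U_s(\eta)]$.
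4. Under Hypothesis 5.1, each $BSDE^{s,\eta}(f,\xi)$ has exactly one solution. The decoupled mild solution $Y$ is then unique, and $Z$ is unique q.s.

*Proof.* Item 2 follows from Proposition 4.3 and Lemma 3.4.

*Items 1 and 3.* By Lemma 3.5, there is $B\in\mathcal D_T$ with $B_T=|\xi|$ and
$$
\mathcal AB+h+\kappa(|B|+|\Gamma B|)+2\Psi_{|B^x|}(\kappa)=0 .
$$
We have $B\ge0$, because $B_T\ge0$ and $\mathcal AB\le0$. By (4.1), the tube $(-B,B)$ is trapping. By Corollary 4.9, it contains every solution. Proposition 4.10, with $q=T$ and $\zeta=\xi$, then gives an exact tube $(L,U)$ that contains every solution.

Let $s$ and $\zeta$ be as in item 3, with $s<T$. Let $(q_k)_{k\ge1}$ be dense in $[0,T[$, with $q_1=s$. Starting from $(L,U)$, apply Proposition 4.11 successively at $q_1,q_2,\dots$. At the first step use $\zeta$. At later steps use the value at $q_k$ of the current upper functional.

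This gives a decreasing sequence of exact tubes with terminal value $\xi$. By Lemma 4.7, its limit is an exact tube. The limiting width vanishes on $\{q_k\}\times\Omega$ for all $k$, and it is right-continuous under every $\mathbb P^{t,\omega}$. It therefore vanishes identically. By Proposition 4.3, the limit is a decoupled mild solution, and it equals $\zeta$ at time $s$. The case $s=T$ of item 3 follows.

*Item 4.* Let $D$ be the difference of two solutions of $BSDE^{s,\eta}(f,\xi)$. Whenever $\varepsilon(n)<\infty$, which is the case for large $n$,
$$
|\mathcal AD|\le\rho_0(|D|)+\varepsilon(n)+n|\Gamma D| .
$$
Since $\rho_0$ has linear growth, Corollary 4.9 with a deterministic $B$ shows that $D$ is bounded.

Let $u(t)=\operatorname{ess\,sup}\,\sup_{r\ge t}|D_r|$. For $t'<t$, apply Corollary 4.9 on $[t',t]$, with $\ell=0$ and the deterministic solution of
$$
-B'=\rho_0(u(t'))+\varepsilon(n)+2\Psi(n)B,\qquad B_t=u(t).
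$$
This gives
$$
u(t')\le e^{2\Psi(n)(t-t')}\Big(u(t)+(t-t')\big(\rho_0(u(t'))+\varepsilon(n)\big)\Big).
$$
So the bounded nonincreasing function $u$ is Lipschitz. At each point of differentiability, $-u'\le\rho_0(u)+\varepsilon(n)+2\Psi(n)u$ for every $n$. Hence $-u'\le2(\rho_0+G)(u)$ a.e. Since $u(T)=0$, Osgood's lemma gives $u\equiv0$. Uniqueness for $IP(f,\xi)$ follows from item 2. $\square$

**Remark 5.3.**

1. If $\int|x|\,dK\le C$, then $G(y)\le\rho(Cy)$. Hypothesis 5.1 then follows from Osgood's condition $\int_{0+}du/(\rho_0+\rho)=\infty$.
2. The setting of [3, Theorem 5.32] is of this type, with $K$ the image of a finite measure under a bounded map. Hypothesis 3.1 and the integrability of the data hold there by [3, Proposition 5.6 and Lemma 5.21]. That theorem is therefore a special case of Theorem 5.2.
3. If $K=0$, then $G=0$ and every $\rho$ is allowed, in agreement with [15, 8].
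4. Suppose $\Psi(n)=O(n^\beta)$ with $1<\beta\le2$, and let $\rho(u)=u(\log1/u)^{1/\beta}$ near $0$. Then $\varepsilon(n)\le ne^{-n^\beta}$ for large $n$. The choice $n^\beta=\log(1/y)$ gives $G(y)\le Cy\log(1/y)$. So Hypothesis 5.1 holds for this $\rho$ and linear $\rho_0$. Since $\Psi(n)\le\kappa n^2$, the value $\beta=2$ is always allowed.

For a single BSDE, integrability under a single probability is enough.

**Corollary 5.4.** Let $\mathbb P=\mathbb P^{0,\eta}$. In Hypothesis 4.1, replace the integrability conditions by $\mathbb E[\chi]<\infty$, where $\chi=\xi^2+\int_0^Th^2dr$. Then (1.3) has a solution under $\mathbb P$.

*Proof.* Let $E_t=\{\sup_{r\in\mathbb Q\cap[0,t]}P_r[\chi]<\infty\}$. Multiply $\xi$ by $\mathbf 1_{E_T}$, and multiply $f$ and $h$ by $\mathbf 1_{E_t}$. Under $\mathbb P$ nothing changes, by Doob's maximal inequality.

Suppose that $s<T$ and $P_s[\chi](\eta')=\infty$. Since $\mathcal F_s$ is trivial, $P_r[\chi]\to\infty$ $\mathbb P^{s,\eta'}$-a.s. as $r\downarrow s$ along the rationals. So the new data vanish after $s$ under $\mathbb P^{s,\eta'}$. The new data thus satisfy Hypothesis 4.1, and Theorem 5.2 applies. $\square$

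For instance, let $B$ be a Brownian motion and $\tilde N$ an independent compensated Poisson measure with Lévy measure $\Pi$. Let $\psi\in L^2(\Pi;\mathbb R^l)$. Take for $X$ the Lévy process
$$
\big(B,\ e(1+|e|^2)^{-1/2}\star\tilde N,\ \psi\star\tilde N\big),
$$
which generates the same filtration. Corollary 5.4 then solves
$$
Y_t=\xi+\int_t^Tf\Big(r,\omega,Y_r,Z_r,\int\psi V_r\,d\Pi\Big)dr-\int_t^TZ_r\,dB_r-\int_t^T\!\!\int V_r\,d\tilde N
$$
for square integrable data and every continuous $f$ of linear growth. No sign condition on $\psi$ and no monotonicity of $f$ is needed.

### 5.2 Sharpness

**Proposition 5.5.** Let $d=1$, let $a,b$ be constants, and let $K=\Pi$ be a nonzero measure on $]0,\infty[$ with finite second moment. Let $\rho$ be a modulus with $\int_{0+}dy/G(y)<\infty$. Then there is a driver $f(t,\omega,z)$, with modulus $\rho$ in $z$ and $f(\cdot,\cdot,0)=0$, for which $IP(f,0)$ has a nonzero solution besides the zero solution.

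*Proof.* Let $\alpha$ range over the $[0,1]$-valued Borel functions with $c(\alpha)<\infty$. The convex function $u\mapsto\inf\{c(\alpha):p(\alpha)=u\}$ has conjugate $\Psi$ on $\mathbb R_+$, and it is finite on a nontrivial interval $[0,u_0]$. Fenchel's duality theorem [20, Theorem 31.1] gives
$$
G(y)=\sup_\alpha\{\rho(yp(\alpha))-yc(\alpha)\}.
$$
For $y_k=2^{-k}$, choose $\alpha_k$ such that $g_k(y):=\rho(yp(\alpha_k))-yc(\alpha_k)$ satisfies $g_k(y_k)\ge G(y_k)/2$. The function $g_k$ is concave and vanishes at $0$, so $g_k\ge G/4$ on $]y_{k+1},y_k]$.

Put $g=g_k$ on that interval. Then $\int_{0+}dy/g<\infty$. So for some $t_0\in[0,T[$, the equation $y'=-g(y)$, $y(T)=0$, has a solution with values in $]0,1]$ on $[t_0,T[$. On this interval, set $\alpha_t=\alpha_k$ when $y(t)\in\,]y_{k+1},y_k]$. Before $t_0$, keep $y$ constant. Set $\alpha_t=0$ for $t\notin[t_0,T[$, and $\alpha_t(x)=0$ for $x\le0$. Define
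$$
\pi_t(\omega)=\prod_{0<r\le t}\big(1-\alpha_r(\Delta\omega_r)\big),\qquad f(t,\omega,z)=\pi_t\,\rho(|z|/\pi_t),\qquad Y_t=\pi_t\,y(t),
$$
with $f=0$ when $\pi_t=0$. By concavity, $f$ has modulus $\rho$.

Write $c=c(\alpha_t)$ and $p=p(\alpha_t)$. Under every $\mathbb P^{s,\eta}$, on compact subintervals of $[s,T[$,
$$
\Gamma Y=-\pi yp,\qquad\mathcal AY=\pi(y'-yc)=-\pi\rho(yp)=-f(\Gamma Y).
$$
We have $p^2\le\kappa c$ and $yc\le\rho(yp)$. So $(yp)^2\le\kappa\rho(yp)$, and $yp$ is bounded. Thus $Y$ and $\mathcal AY$ are bounded, and $Y_t\to0$ as $t\to T$. Hence $Y\in\mathcal D_T$ is a solution, and $Y_0>0$. $\square$

Two cases are worth noting.

- For $\Pi=\delta_1$ we have $\rho(y)-y\le G(y)\le\rho(y)$. So Osgood's condition on $\rho$ is the exact threshold in the setting of [3], with or without a Brownian component.
- For $\Pi(dx)=x^{-1-\beta}\mathbf 1_{]0,1]}dx$ with $1<\beta<2$, we have $\Psi(n)\asymp n^\beta$ for large $n$. Let $\rho(u)=u(\log1/u)^\theta$ near $0$, and put $n_y=2^{-\theta-1}(\log1/y)^\theta$. For $n\le n_y$, taking $u=\sqrt y$ gives $\varepsilon(n)\ge n_y\sqrt y$. For $n\ge n_y$ we have $y\Psi(n)\ge y\Psi(n_y)$. Hence $G(y)\ge c\,y(\log1/y)^{\theta\beta}$ near $0$. Together with Remark 5.3(4), this shows that the modulus guarantees uniqueness if and only if $\theta\le1/\beta$.

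The last example shows that $L$ and $U$ in Theorem 5.2 need not be solutions.

**Example 5.6.** Let $X$ be a standard Poisson process and $\xi=0$. Take $f=-2z$ before the first jump of the path, and $f=2\sqrt{|y|}$ from that jump on.

For a solution $Y$, put $y(t)=Y_t(0)$ and $v(t)=Y_t(\mathbf 1_{[t,T]})$, where $0$ is the null path. Then $v\ge0$, and before the first jump the equation reads $y'=v-y$. So
$$
y(0)=-\int_0^Te^rv(r)\,dr .
$$
One solution is $Y=0$. Another equals $(T-t)^2$ after the first jump and the corresponding $y(t)<0$ before it.

A solution above both would have $v\ge(T-\cdot)^2$ and $y(0)\ge0$. A solution below both would have $v=0$ and $y(0)<0$. The formula for $y(0)$ excludes both cases, so there is no maximal and no minimal solution.

## A Appendix: technical proofs

*Proof of Proposition 3.2.* The martingale property can be tested with countably many functions $\phi$, times and cylinder events. So the set of triples $(s,\eta,\mathbb P)$ such that $\mathbb P$ solves the problem from $(s,\eta)$ is Borel. By Hypothesis 3.1 this set is a graph. A map between Polish spaces with a Borel graph is Borel [17, Theorem 14.12], which proves item 1.

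For item 2, we may assume that $\tau$ is a stopping time of the uncompleted right-continuous filtration. Let $\mathbb Q_\omega$ be a regular conditional law given its $\sigma$-field. The pair $(\tau,\omega^\tau)$ is measurable for that $\sigma$-field, so it is $\mathbb Q_\omega$-a.s. constant for a.e. $\omega$. By optional sampling, a.e. $\mathbb Q_\omega$ passes the countably many tests from $(\tau(\omega),\omega)$. Uniqueness gives $\mathbb Q_\omega=\mathbb P^{\tau(\omega),\omega}$. This is the argument of [22, Chapter 6].

The characteristics and quasi-left-continuity in item 3 follow from [14, II.2.42 and II.2.9]. A unique solution of a martingale problem is extremal, and extremal solutions have the representation property [14, III.4.29]. $\square$

*End of the proof of Lemma 4.5(1).* Let $\theta=(t,\omega^t)$ range over the Borel set where $w$ is finite. Put $m_\theta=(|x|\wedge|x|^2)wK$. We identify $\varphi=\alpha w$ with the finite measure $\pi=\alpha m_\theta$.

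The set $\{\pi\le m_\theta\}$ is weakly compact, and on it weak convergence is weak-$*$ convergence of the densities $\alpha$. The cost $c$ is lower semicontinuous there. The map $p$ is continuous on each set $\{c\le C\}$, because the region $|x|\le\epsilon$ contributes at most $\epsilon C$ to $p$. By (4.1), the objective tends to $-\infty$ as $c\to\infty$. It is therefore upper semicontinuous and attains its maximum.

The set $\{(\theta,\pi):\pi\le m_\theta,\ c<\infty\}$ is Borel with $\sigma$-compact sections, and the objective is Borel on it. We use [4, Corollary 1]: a Borel function on such a set, which is upper semicontinuous and attains its supremum on each section, has a Borel maximizer $\theta\mapsto\pi_\theta$. The value is then Borel too. Finally, two Borel kernels $\pi_\theta\ll m_\theta$ admit a jointly Borel density [5, V.58], and we take this density as $\alpha$. $\square$

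**Lemma A.1.** Let $F_r(\lambda)$ be Borel in $r\in[q,t]$, continuous in $\lambda$, and zero for $\lambda\notin\,]0,1[$. Assume that $\bar F_r=\sup_\lambda|F_r(\lambda)|$ is integrable. Let $\alpha^\pm_r\in[0,1]$ be summable, and let $\lambda_q\in[0,1]$. Then
$$
\lambda_u=\lambda_q+\int_q^uF_r(\lambda_r)\,dr+\sum_{q<r\le u}\big[(1-\lambda_{r-})\alpha^-_r-\lambda_{r-}\alpha_r^+\big]
$$
has a solution with values in $[0,1]$. If the data are functionals of $\omega$, with $\alpha^\pm$ carried by the jump times of $\omega$, the solution can be chosen to be a functional.

*Proof.* The jump at time $r$ applies the map $\lambda\mapsto\alpha^-_r+(1-\alpha_r^+-\alpha_r^-)\lambda$. This map is $1$-Lipschitz and preserves $[0,1]$. It is nondecreasing, except at the finitely many times where $\alpha^+_r+\alpha_r^->1$.

Before the first exceptional time, replace $F$ by
$$
F^m_r(\lambda)=\sup_{\lambda'}\{F_r(\lambda')-m\bar F_r|\lambda-\lambda'|\}.
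$$
These functions are bounded by $\bar F_r$, are $m\bar F_r$-Lipschitz, and decrease locally uniformly to $F_r$. Picard iteration gives unique solutions $\lambda^m$, which are uniformly bounded. Jumps do not increase $(\lambda^{m+1}-\lambda^m)^+$, so Gronwall's lemma gives $\lambda^{m+1}\le\lambda^m$. By dominated convergence, the limit solves the equation.

At an exceptional time, apply the jump map and start again. Every operation used is Borel and involves only the past. Finally, neither the drift nor the jumps can increase the distance from $\lambda$ to $[0,1]$, so the solution stays in $[0,1]$. $\square$

## References

[1] H. Airault, H. Föllmer. Relative densities of semimartingales. *Invent. Math.* 27 (1974).

[2] G. Barles, R. Buckdahn, E. Pardoux. Backward stochastic differential equations and integral-partial differential equations. *Stochastics Stochastics Rep.* 60 (1997).

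[3] A. Barrasso, F. Russo. Decoupled mild solutions of path-dependent PDEs and IPDEs represented by BSDEs driven by cadlag martingales. arXiv:1804.08903. Numbering refers to the version of April 2018.

[4] L. D. Brown, R. Purves. Measurable selections of extrema. *Ann. Statist.* 1 (1973).

[5] C. Dellacherie, P.-A. Meyer. *Probabilities and Potential B*. North-Holland, 1982.

[6] M. Eddahbi, A. Almualim, N. Khelfallah, I. Madoui. Multidimensional Markovian BSDEs with jumps and continuous generators. *Axioms* 12 (2023).

[7] N. El Karoui, C. Kapoudjian, E. Pardoux, S. Peng, M.-C. Quenez. Reflected solutions of backward SDE's, and related obstacle problems for PDE's. *Ann. Probab.* 25 (1997).

[8] S. Fan, L. Jiang, M. Davison. Uniqueness of solutions for multidimensional BSDEs with uniformly continuous generators. *C. R. Math.* 348 (2010).

[9] C. Geiss, A. Steinicke. Existence, uniqueness and comparison results for BSDEs with Lévy jumps in an extended monotonic generator setting. arXiv:1711.01449.

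[10] S. Hamadène, J.-P. Lepeltier, S. Peng. BSDEs with continuous coefficients and stochastic differential games. *Pitman Res. Notes Math.* 364 (1997).

[11] S. Hamadène, M.-A. Morlais. Viscosity solutions for second order integro-differential equations without monotonicity condition: the probabilistic approach. *Stochastics* 88 (2016).

[12] S. Hamadène, H. Shi, Z. Wu. Multidimensional infinite-horizon Markovian backward stochastic differential equations with continuous coefficients and nonzero-sum differential games. arXiv:2610.37141.

[13] S. Hamadène, H. Shi, Z. Wu. Viscosity solutions of systems of second-order integral-partial differential equations with nonlinear jump terms without monotonicity conditions under infinite Lévy measures. arXiv:2611.40764.

[14] J. Jacod, A. N. Shiryaev. *Limit Theorems for Stochastic Processes*, 2nd ed. Springer, 2003.

[15] G. Jia. A uniqueness theorem for solution of BSDEs. arXiv:0802.0616.

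[16] G. Jia, S. Peng. On the set of solutions of a BSDE with continuous coefficient. *C. R. Math.* 344 (2007).

[17] A. S. Kechris. *Classical Descriptive Set Theory*. Springer, 1995.

[18] G. S. Ladde, V. Lakshmikantham, A. S. Vatsala. *Monotone Iterative Techniques for Nonlinear Differential Equations*. Pitman, 1985.

[19] J.-P. Lepeltier, J. San Martín. Backward stochastic differential equations with continuous coefficient. *Statist. Probab. Lett.* 32 (1997).

[20] R. T. Rockafellar. *Convex Analysis*. Princeton University Press, 1970.

[21] A. B. Sow. Finite and infinite time horizon for BSDE with Poisson jumps. arXiv:1210.1490.

[22] D. W. Stroock, S. R. S. Varadhan. *Multidimensional Diffusion Processes*. Springer, 1979.

[23] J. Yin, X. Mao. The adapted solution and comparison theorem for backward stochastic differential equations with Poisson jumps and applications. *J. Math. Anal. Appl.* 346 (2008).
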